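\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\W}{\mathbb W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ra}{\textnormal{RapDec}}

\begin{document}

\title[Square function estimates in higher dimensions]{Square function estimates for Fourier integral operators in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the square function estimate for Fourier integral operators with definite cinematic curvature in $d+1\ge4$ dimensions. For $2<p\le\frac{2d}{d-1}$, the worst possible loss at frequency $\ld$ is $\ld^\sigma$ with $\sigma\approx d^2(1-2/p)^2$, up to absolute constants. In particular, for the wave equation of a suitable smooth metric the estimate fails for every $p>2$. If the sectors are widened by an arbitrarily small power of $\ld$, the estimate holds with an $\eps$ loss for all such operators, in a range of $p>2$ whose length we find up to a bounded factor. This answers a question of Gao--Liu--Miao--Xi.
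\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The square function problem}
Let $(M,g)$ be a smooth Riemannian manifold of dimension $d$. A solution of $(\partial_t^2-\Delta_g)u=0$ with frequency about $\ld$ is a sum of waves $u_\theta$, each with directions confined to an angle $\ld^{-1/2}$. The square function problem asks whether interference can make the space-time $L^p$ norm of $u$ larger than that of $(\sum|u_\theta|^2)^{1/2}$ by a power of $\ld$.

After a parametrix construction and a dilation, this is a question about Fourier integral operators (FIOs) of the form
\begin{equation}\label{FIO}
\F^\ld f(z)=\int_{\R^d}e^{i\phi^\ld(z,\eta)}a^\ld(z,\eta)\hat f(\eta)\,d\eta,\qquad z=(x,t)\in\R^{d+1},
\end{equation}
where $\phi^\ld(z,\eta)=\ld\phi(z/\ld,\eta)$ and $a^\ld(z,\eta)=a(z/\ld,\eta)$. The phase $\phi$ is real, smooth and homogeneous of degree one in $\eta$. The amplitude $a$ is smooth and supported where $|z|,|\eta-\mathbf e_d|\le\eps_0$, with $\eps_0$ small in terms of $\phi$. We call $\F$ \emph{definite} if it satisfies the following form of the cinematic curvature condition.
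\begin{itemize}
\item{\bf Non-degeneracy.} $\det\partial^2_{x\eta}\phi\ne0$.
\item{\bf Definiteness.} If $G(z,\eta_0)$ is a unit normal to the cone $\eta\mapsto\partial_z\phi(z,\eta)$ at $\eta_0$, then $\partial^2_{\eta\eta}\langle\partial_z\phi(z,\eta),G(z,\eta_0)\rangle|_{\eta=\eta_0}$ has $d-1$ nonzero eigenvalues, all of one sign.
\end{itemize}
The main example is the \emph{half-wave operator} of a metric $g$, whose phase solves
\begin{equation}\label{eikonal}
\partial_t\phi=-|\nabla_x\phi|_g,\qquad\phi(x,0,\eta)=x\cdot\eta .
\end{equation}

Write $\eta=\rho(\om,1)$ with $\om\in\R^{d-1}$. For $1\le R\le\ld$, choose $R^{-1/2}$-separated points $\om_\theta$ and a partition of unity $\{\chi_\theta(\om)\}$ by bump functions adapted to balls of radius $O(R^{-1/2})$ about them. Let $\F^\ld_\theta$ be the operator \eqref{FIO} with amplitude $a^\ld\chi_\theta$. Our results hold for every such choice.

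\begin{definition}
For $2<p<\infty$ and $0<\gamma\le1$, let $\sigma_\F(p,\gamma)$ be the infimum of all $\sigma>0$ such that, with $R=\ld^\gamma$,
\begin{equation}\label{sq}
\|\F^\ld f\|_{L^p(\R^{d+1})}\le C_N\ld^{\sigma}\Big\|\Big(\sum_\theta|\F^\ld_\theta f|^2\Big)^{\frac12}\Big\|_{L^p(\R^{d+1})}+C_N\ld^{-N}\|f\|_{L^p(\R^d)}
\end{equation}
for all $N$, $\ld\ge1$ and $f$.
\end{definition}

The square function estimate is the assertion $\sigma_\F(p,1)=0$. For $d=2$ and $p=4$ it was proved by Guth, Wang and Zhang \cite{GWZ} for the circular cone, and by Gao, Liu, Miao and Xi \cite{GLMX} for general $\F$. The latter paper raised the following question.

\begin{question}[{\cite[Section 1.3]{GLMX}}]\label{Q}
Is there a variable coefficient square function estimate for $d\ge3$? Is its threshold the Euclidean exponent $\frac{2d}{d-1}$, or can Kakeya compression be turned into a counterexample?
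\end{question}

\subsection{Main results}
From now on $d\ge3$. Our first theorem gives the size of the worst loss throughout the Euclidean range.

\begin{theorem}[{\it The loss at the finest scale}]\label{finest}
Let $2<p\le\frac{2d}{d-1}$. Every definite $\F$ satisfies
\[\sigma_\F(p,1)\le d^2\Big(1-\frac2p\Big)^2 .\]
There is a smooth metric on $\mathbb T^d$, independent of $p$, whose half-wave operator satisfies
\[\sigma_\F(p,1)\ge10^{-3}d^2\Big(1-\frac2p\Big)^2 .\]
For this metric, $\sigma_\F(p,1)>0$ for all $2<p<\infty$.
\end{theorem}

So the theorem of \cite{GLMX} has no literal analog in higher dimensions, for any $p>2$. This is in contrast with local smoothing, where compression moves the critical exponent but leaves a range of sharp estimates. However, a range of exponents reappears as soon as $\gamma<1$. For integers $k\ge0$ put
\[
p_k:=2+\frac2{d-1+k(d+1)},\qquad\gamma_k:=\frac{2k}{2k+1},
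\]
and let $s_p:=(d-1)(\frac12-\frac1p)$ and $c_d:=\lfloor\frac{d-1}2\rfloor$.

\begin{theorem}[{\it Square function estimates for FIOs}]\label{upper}
Let $\F$ be definite, $k\ge0$ and $2<p\le p_k$. Then $\sigma_\F(p,\gamma)=0$ for $\gamma\le\gamma_k$, and $\sigma_\F(p,\gamma)\le s_p(\gamma-\gamma_k)$ for $\gamma>\gamma_k$.
\end{theorem}

\begin{theorem}[{\it Counterexample}]\label{lower}
There are smooth metrics on $\mathbb T^d$, arbitrarily close to the flat metric in $C^\infty$, with the following property. Let $\F$ have the phase \eqref{eikonal} and any amplitude with $a(0,\mathbf e_d)\ne0$. If $k\ge4$ is even, $\gamma>\gamma_k$ and $p\ge2+\frac2{c_d(k-2)}$, then
\[
\sigma_\F(p,\gamma)\ge\frac{\gamma-\gamma_k}{2p}\Big(\frac{c_d(p-2)}2-\frac1{k+1}\Big)>0 .
\]
\end{theorem}

These two theorems imply Theorem \ref{finest}. They also locate the supremum $p^*(\gamma)$ of those $p$ for which $\sigma_\F(\cdot,\gamma)$ vanishes on $(2,p]$ for every definite $\F$.

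\begin{corollary}\label{range}
For $0<\kappa<\frac19$,
\[
\frac{4\kappa}{(d+1)(1+3\kappa)}\le p^*(1-\kappa)-2\le\frac{4\kappa}{c_d(1-9\kappa)} .
\]
\end{corollary}

The ratio $(d+1)/c_d$ is at most $5$ and tends to $2$ as $d\to\infty$. We do not determine the exact value of $p^*(\gamma)$ or of $\sup_\F\sigma_\F(p,1)$.

We briefly recall the background. Square function estimates for FIOs were brought to bear on Sogge's local smoothing problem \cite{Sogge} by Mockenhaupt, Seeger and Sogge \cite{MSS}. For the cone in $\R^3$, Lee and Vargas \cite{LV} obtained the sharp $L^3$ estimate, and the case $d=2$ was completed in \cite{GWZ,GLMX}. For $d\ge3$, Bourgain \cite{Bourgain} and Minicozzi and Sogge \cite{MS} found that curved rays can be compressed into submanifolds; see also \cite{SXX}. The variable coefficient local smoothing estimates of Beltran--Hickman--Sogge \cite{BHS} and Gan--He--Li--Wu \cite{GHLW} go through decoupling \cite{BD} and do not give \eqref{sq}. Recently, OpenAI \cite{OAI} proved the Euclidean local smoothing conjecture in all dimensions; see \cite{Wang} for an exposition. Temur \cite{Temur} deduced from that work the square function estimate for the circular cone at $p=\frac{2d}{d-1}$. These proofs rest on a conservation law of the flat wave equation.

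We use \cite{OAI} only through one of its consequences, the Euclidean Nikodym maximal estimate (Theorem \ref{nikodym}). The upper bounds above depend on it. Theorem \ref{lower} and Theorem \ref{transfer} below do not.

\begin{remark}
Without definiteness, the estimate fails already for translation invariant phases. For $\phi=x\cdot\eta+t\eta_1\eta_2/\eta_3$ the cone contains a piece of a plane, and a bump function $\hat f$ adapted to $|\eta_2|\le\ld^{-1}$ gives a power loss for each $p>2$.
\end{remark}

\subsection{Square functions and maximal functions}
Theorem \ref{upper} comes from an implication which holds for each operator separately. The \emph{rays} of $\F^\ld$ are the level curves of $z\mapsto\partial_\eta\phi^\ld(z,\eta)$. They are graphs $x=\Gamma(t)$. Given a set $\cC(z)$ of curves through each point $z=(x,t)$ with $|z|\le3\eps_0\ld$, define
\begin{equation}\label{defN}
\cN_\ell w(z):=\sup_{\Gamma\in\cC(z)}\frac1\ell\int_{|t'-t|\le\ell}\int_{|x'-\Gamma(t')|\le1}|w(x',t')|\,dx'dt'
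\end{equation}
at these points, and $\cN_\ell w:=0$ elsewhere.

\begin{theorem}[{\it Nikodym estimates imply square function estimates}]\label{transfer}
Let $\F$ be definite, let $\cC(z)$ be the set of rays through $z$, and let $2\le P_0<\infty$. Suppose that $\|\cN_\ell\|_{L^{P_0}\to L^{P_0}}\le C_\eps\ld^\eps$ for all $\eps>0$ and $1\le\ell\le\ld^{1-\eps}$. Then
\[\sigma_\F(p,1)=0\qquad\text{for }2<p\le2+\frac2{P_0+d-2}.\]
\end{theorem}

For instance, if $\phi=x\cdot\eta+\sum_{j=1}^kt^jh_j(\eta)$, the rays are polynomial curves, and Lemma \ref{poly} gives the hypothesis with $P_0=dk+1$. We do not know whether every real analytic metric admits some $p>2$ with $\sigma_\F(p,1)=0$. No single $p>2$ works for all of them; see Remark \ref{analytic}.

\subsection{Strategy of Proof}
Let $S_r$ be the square of the square function at angular scale $r^{-1/2}$. We compare $S_r$ with $S_{Kr}$, where $K=\ld^\eps$, by testing against a weight. This makes the problem additive over sectors, so that each sector can be treated in its own coordinates, a device taken from \cite{GLMX}. As in \cite{BD,GWZ}, a preliminary radial localization replaces the cone by a cylinder over a paraboloid.

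For the paraboloid we prove a weighted $L^2$ estimate in which the weight is averaged in $L^\beta$ across a tube and in $L^\alpha$ along it. The case $\alpha=\beta$ is essentially due to Carbery, Iliopoulou and Wang \cite{CIW}, and like them we use refined decoupling \cite{GIOW}. Averages across tubes are cheap, so we take $\beta$ large and $\alpha$ close to $1$. This gives the correct dependence on $d$.

The averages along tubes lead to $\cN_\ell$, which may have power growth on every $L^P$ with $P<\infty$. However, up to length $\ld^{\gamma_k}$ we can replace the rays by polynomial curves of total degree $k(d+1)$. These are images of straight lines in $\R^{k(d+1)+1}$, where the Euclidean theorem applies. The idea of lifting curved Kakeya sets to linear ones appears in work of Nadjimzadah \cite{Nad}.

For the counterexample, note that compression by itself increases both sides of \eqref{sq} equally. We use a metric of the type found in \cite{MS}, arranged so that the rays touch a submanifold to high but finite order and then separate. Along these rays we send short, thin wave packets, as in Carbery's derivation of Kakeya estimates from square function estimates \cite{Car}. The square function cannot resolve such packets, and spreads them out. In flat space this is compensated by their overlap at other times. In our example they separate too quickly.

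Section \ref{S setup} contains the reductions and the main estimate, Theorem \ref{main}. Section \ref{S outline} deduces the positive results from three lemmas, which are proved in Sections \ref{S flat}--\ref{S poly}. The counterexample is constructed in Section \ref{S example}. Theorem \ref{finest} and Corollary \ref{range} are derived in the Appendix.

\subsection{Notation}
Throughout,
\[m:=d-1,\qquad q:=\frac p2,\qquad P:=q'=\frac p{p-2},\]
so that $s_p=\frac m{2P}$. Implicit constants may depend on $\F$, $p$ and the small parameters $\eps,\delta$, but not on $\ld$ or on the scales. A constant $C$ in an exponent does not depend on $\eps$ or $\delta$. We write $\ra(\ld)$ for a quantity that is $O_N(\ld^{-N})$ for all $N$, and call such errors negligible. We always assume that $\ld$ is large.

\section{Setup and Main Estimate}\label{S setup}

\subsection{Rays and planks}
Put $\psi(z,\om):=\phi(z,(\om,1))$ and $\psi^\ld(z,\om):=\ld\psi(z/\ld,\om)$. Then $\phi=\rho\psi$ and $\partial_\eta\phi=(\nabla_\om\psi,\psi-\om\cdot\nabla_\om\psi)$. By non-degeneracy,
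\begin{equation}\label{coords}
z\mapsto(\psi(z,\om),\nabla_\om\psi(z,\om),t)
\end{equation}
is a system of coordinates for each $\om$. The rays with direction $\om$ are its $t$-lines. Let $X_\om$ be the vector field $\partial/\partial t$ in these coordinates. It is parallel to $G$, and the radial direction is null for the Hessian in the definiteness condition. Hence that condition says that the $m\times m$ matrix
\begin{equation}\label{defQ}
Q(z,\om):=X_\om\nabla^2_\om\psi(z,\om)
\end{equation}
is definite. After a rotation in $x$ we may also assume $|\partial_{x_d}\psi|\approx1$. We take $\eps_0$ so small that all this holds uniformly on a neighborhood of the origin of radius much larger than $\eps_0$.

The \emph{plank} of length $\ell$ with center $z$ and direction $\om$ is the set of $z'=(x',t')$ such that $|t'-t|\le\ell$ and
\begin{equation}\label{plank}
|\psi^\ld(z',\om)-\psi^\ld(z,\om)|\lesssim1,\qquad|\nabla_\om\psi^\ld(z',\om)-\nabla_\om\psi^\ld(z,\om)|\lesssim\ell^{1/2}.
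\end{equation}

\begin{definition}
A system of curves $\cC$ \emph{shadows the rays at length $\ell$} if, whenever $|z|\le3\eps_0\ld$ and $|\om|\le3\eps_0$, there is $\Gamma\in\cC(z)$ whose graph over $|t'-t|\le\ell$ lies in the plank \eqref{plank}.
\end{definition}

\subsection{Main estimate}

\begin{theorem}\label{main}
Let $\F$ be definite, $0<\bar\gamma<1$ and $P_0\ge2$. Suppose that for each $1\le\ell\le\ld^{\bar\gamma}$ there is a system which shadows the rays at length $\ell$, with uniform constants in \eqref{plank}, and for which $\|\cN_\ell\|_{L^{P_0}\to L^{P_0}}\le C_\eps\ld^\eps$ for every $\eps>0$. If $P\ge P_0+m$, then
\[\sigma_\F(p,\gamma)\le s_p\max\{\gamma-\bar\gamma,0\}.\]
\end{theorem}

\begin{proof}[Theorem \ref{main} implies Theorem \ref{transfer}]
The rays shadow themselves, and $P\ge P_0+m$ is the stated condition on $p$. Let $\bar\gamma\to1$.
\end{proof}

\subsection{Radial localization}
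Fix $0<\eps<\frac1{10}$, and let $K\approx\ld^\eps$ be a power of $4$. We can afford to lose $K^C$ a bounded number of times. In particular, by the Cauchy--Schwarz inequality we may assume $R\ge K^6$.

We call a family $\{F_\theta\}$ \emph{localized} if
\begin{equation}\label{localized}
F_\theta(z)=\int e^{i\phi^\ld(z,\eta)}b(z,\eta)g_\theta(\eta)\,d\eta,\qquad|\nabla_z^nb|\lesssim_n(K/\ld)^n\quad(n\ge0),
\end{equation}
where $b$ is supported in $|z|\le2\eps_0\ld$, $|\eta-\mathbf e_d|\le\eps_0$, where $\|g_\theta\|_1\lesssim\ld^C$, and where for one number $\rho_0\approx1$
\[
\operatorname{supp}g_\theta\subset\{|\om-\om_\theta|\lesssim R^{-1/2},\ |\rho-\rho_0|\lesssim K^{-1}\}.
\]

\begin{lemma}\label{radial}
Let $\|f\|_p=1$. There are $O(K^C)$ localized families $\{F^i_\theta\}$ such that $\F^\ld_\theta f=\sum_iF^i_\theta+\ra(\ld)$ and, for each $i$,
\[
\Big\|\sum_\theta|F^i_\theta|^2\Big\|_q\lesssim\Big\|\sum_\theta|\F^\ld_\theta f|^2\Big\|_q+\ra(\ld).
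\]
\end{lemma}

The proof is in the Appendix. From now until the end of Section \ref{S rescale} we fix a localized family. If $r\le R$ is a power of $K$, let $\tau$ run over the dyadic cubes in $\R^m$ of side $r^{-1/2}$, with centers $\om_\tau$, and put
\[
F_\tau:=\sum_{\theta:\,\om_\theta\in\tau}F_\theta,\qquad S_r:=\sum_\tau|F_\tau|^2 .
\]

\section{Outline of the Proof}\label{S outline}

The positive results follow from three lemmas.

\begin{lemma}[Passing to the next scale]\label{step}
Let $0<\delta<\frac1{10}$, and let $r$ be a power of $K$ with $K^2\le r\le R/K^4$. If $P\ge2$, then
\begin{equation}\label{stepa}
\|S_r\|_q\lesssim K^{C\delta}K^{m/P}\|S_{Kr}\|_q+\ra(\ld).
\end{equation}
If $P\ge m+2$ and $\cC$ shadows the rays at length $\ell=K^{1+\delta}r$, then
\begin{equation}\label{stepb}
\|S_r\|_q\lesssim K^{C\delta}\|\cN_\ell\|_{L^{P-m}\to L^{P-m}}^{1-m/P}\|S_{Kr}\|_q+\ra(\ld).
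\end{equation}
\end{lemma}

For positive integers $k_1,\dots,k_d$, let $\cC_\ell^{k_1,\dots,k_d}(x,t)$ be the set of polynomial curves $\Gamma=(\Gamma_1,\dots,\Gamma_d)$ with
\[
\deg\Gamma_i\le k_i,\qquad\Gamma(t)=x,\qquad|\Gamma^{(j)}(t)|\le C_0\ell^{1-j}\quad(j\ge1).
\]
Here $C_0$ is a large fixed constant.

\begin{lemma}[Polynomial shadows]\label{shadow}
If $k\ge1$ and $1\le\ell\le\ld^{\gamma_k}$, then $\cC_\ell^{k,\dots,k,2k}$ shadows the rays at length $\ell$.
\end{lemma}

\begin{lemma}[Nikodym estimate for polynomial curves]\label{poly}
Let $n=k_1+\dots+k_d$. The operator $\cN_\ell$ associated with $\cC_\ell^{k_1,\dots,k_d}$ has norm $O_\eps(\ell^\eps)$ on $L^{n+1}(\R^{d+1})$, for every $\eps>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} via Lemma \ref{step}]
Let $R_0=\ld^{\bar\gamma}$, and let $r_1$ be the largest power of $K$ not exceeding $R/K^3$. By the Cauchy--Schwarz inequality,
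\[
\Big|\sum_\theta F_\theta\Big|^2\lesssim K^CS_{K^2},\qquad S_{r_1}\lesssim K^C\sum_\theta|F_\theta|^2 .
\]
We go from $K^2$ to $r_1$ in $O(1/\eps)$ steps. When $r\le R_0/K^2$ we use \eqref{stepb}. Since $P-m\ge P_0$, interpolation with $L^\infty$ shows that the norm of $\cN_\ell$ there is $O(K^\delta)$. For the remaining $r$ we use \eqref{stepa}. If this happens $j$ times, then $K^j\le1+R/R_0$. The factors $K^{C\delta}$ multiply to $\ld^{C\delta}$. Taking square roots, we obtain
\[
\Big\|\sum_\theta F_\theta\Big\|_p\lesssim\ld^{C\eps+C\delta}(1+R/R_0)^{s_p}\Big\|\sum_\theta|F_\theta|^2\Big\|_q^{1/2}+\ra(\ld).
\]
Now apply Lemma \ref{radial}, and let $\eps$ and $\delta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} via the three lemmas]
The condition $p\le p_k$ means $P\ge k(d+1)+1+m$. For $k\ge1$, Lemmas \ref{shadow} and \ref{poly} give the hypothesis of Theorem \ref{main} with $\bar\gamma=\gamma_k$ and $P_0=k(d+1)+1$. For $k=0$, repeat the last proof with $R_0=1$, using only \eqref{stepa}.
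\end{proof}

\section{A Weighted Estimate for the Paraboloid}\label{S flat}

In this section $Q$ is a definite $m\times m$ matrix with eigenvalues of size $\approx1$, and $\{v_j\}$ is a bounded subset of $\R^m$ with separation $\gtrsim K^{-1/2}$. We consider functions $G_j\in L^2(\R^m\times\R)$ with Fourier support in
\begin{equation}\label{caps}
\big\{(v,\tfrac12\langle Qv,v\rangle)+O(K^{-1}):\ |v-v_j|\lesssim K^{-1/2}\big\}.
\end{equation}
For a weight $w$ and exponents $\alpha,\beta\ge1$, define
\begin{align*}
Bw(y,s)&:=\Big(K^{-m/2}\int_{|y'|\le K^{1/2+\delta}}w(y+y',s)^\beta\,dy'\Big)^{1/\beta},\\
A_jw(y,s)&:=\Big(K^{-1}\int_{|s'|\le K^{1+\delta}}Bw(y-s'Qv_j,s+s')^\alpha\,ds'\Big)^{1/\alpha}.
\end{align*}

\begin{lemma}\label{flat}
Let $0\le w\le1$ be supported in a ball of radius $K^2$. Up to errors $\ra(K)\sum\|G_j\|_2^2$, we have
\begin{equation}\label{flata}
\int\Big|\sum_jG_j\Big|^2w\lesssim K^{C\delta}K^{\frac m{2\beta}}\sum_j\int|G_j|^2Bw .
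\end{equation}
If $\beta\ge\frac{m+2}2$ and $\frac1\alpha+\frac m{2\beta}=1$, then, with the same errors,
\begin{equation}\label{flatb}
\int\Big|\sum_jG_j\Big|^2w\lesssim K^{C\delta}\sum_j\int|G_j|^2A_jw .
\end{equation}
\end{lemma}

We first fix the wave packet decomposition. Normalize $\sum\|G_j\|_2^2=1$, and let $0<\delta'<\delta/4$. For each $j$, tile $\R^{m+1}$ by tubes $T$ of width $K^{1/2}$ and length $K$ in the direction $(-Qv_j,1)$. Let $\{\zeta_T\}$ be a non-negative Schwartz partition of unity adapted to this tiling, with Fourier support in the dual box, and put $G_T:=\zeta_TG_j$. Then $G_T$ has Fourier support in a set of the form \eqref{caps}, and it is negligible outside the dilate $T^*:=K^{\delta'}T$. By Bernstein's inequality,
\begin{equation}\label{bern}
\|G_T\|_{p_1}\lesssim|T|^{\frac1{p_1}-\frac12}\|G_T\|_2,\qquad2\le p_1\le\infty .
\end{equation}

\begin{theorem}[Refined decoupling, {\cite[Theorem 4.2]{GIOW}}]\label{RD}
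Let $\bar p=\frac{2(m+2)}m$, and let $\delta'$ be small enough in terms of $\delta$. Let $\W$ be a set of at most $K^C$ tubes. If $Y$ is a union of $K^{1/2}$-cubes, each meeting at most $M$ of the $T^*$ with $T\in\W$, then
\[
\Big\|\sum_{T\in\W}G_T\Big\|_{L^{\bar p}(Y)}\lesssim K^\delta M^{\frac12-\frac1{\bar p}}\Big(\sum_{T\in\W}\|G_T\|_{\bar p}^{\bar p}\Big)^{1/\bar p}+\ra(K).
\]
\end{theorem}

In \cite{GIOW} the packets lie in one ball of radius $K$ and have comparable norms. The form above follows by covering with such balls and dyadic pigeonholing.

\begin{proof}[Proof of Lemma \ref{flat}]
Tile $\R^m$ by cubes $\Delta$ of side $K^{1/2}$. Let $\zeta_\Delta(y)$ be a Schwartz function adapted to $\Delta$, at least $1$ on $\Delta$, with Fourier support in $|v|\lesssim K^{-1/2}$. For any functions $H_j$ with Fourier support as in \eqref{caps}, Plancherel's theorem gives, for each $s$,
\begin{equation}\label{orth}
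\int\Big|\zeta_\Delta\sum_jH_j(y,s)\Big|^2dy\lesssim\sum_j\int|\zeta_\Delta H_j(y,s)|^2dy .
\end{equation}
The function $\zeta_\Delta\sum_jG_j(\cdot,s)$ has bounded frequencies, so its $L^{2\beta'}$ norm is controlled by its $L^2$ norm. H\"older's inequality and \eqref{orth} therefore give
\[
\int_\Delta\Big|\sum_jG_j\Big|^2w\,dy\lesssim\|w(\cdot,s)\|_{L^\beta(\Delta)}\sum_j\int|\zeta_\Delta G_j|^2dy .
\]
The first factor is at most $K^{m/2\beta}Bw(y,s)$ for every $y\in K^{\delta'}\Delta$. Summing in $\Delta$ and integrating in $s$ proves \eqref{flata}.

We turn to \eqref{flatb}. Note that $\alpha\le\beta$. Fix a large $N$. The set where $w\le K^{-N}$ contributes $O(K^{-N})$. The rest splits into $O(\log K)$ dyadic level sets, so we may assume that $w=\mathbf 1_X$. We may discard the tubes for which $T^*$ misses the ball containing $X$. This leaves $K^C$ tubes, and we also discard those with $\|G_T\|_2\le K^{-N}$.

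For $y\in\Delta$, let $\varrho(y,s)$ be the proportion of $\Delta\times\{s\}$ which lies in $X$. Let $T^{**}:=K^{2\delta'}T$, and let $\varrho_T(s)$ be the maximum of $\varrho(y,s)$ over $(y,s)\in T^{**}$, or $0$ if there is no such point. Put
\[
\mu_T:=\Big(K^{-1}\int\varrho_T(s)^{\alpha/\beta}ds\Big)^{1/\alpha}.
\]
If $T$ belongs to the $j$-th tiling, then $\mu_T\le A_jw$ on $T^*$. Consequently
\[
\sum_T\mu_T\|G_T\|_2^2\lesssim\sum_j\int|G_j|^2A_jw+\ra(K).
\]
Sort the tubes into $O(\log^2K)$ classes according to the dyadic sizes of $\|G_T\|_2$ and of $\max\{\mu_T,K^{-N}\}$. It now suffices to prove the following: if $\|G_T\|_2\approx e$ and $\mu_T\le\mu$ for all $T\in\W$, then
\begin{equation}\label{class}
\int_X|G_\W|^2\lesssim K^{C\delta}\mu\,e^2\,\#\W+\ra(K),\qquad G_\W:=\sum_{T\in\W}G_T .
\end{equation}
Split $X$ into the set $X_1$ where $\varrho\ge\mu^{m/2}$ and its complement $X_2$. We omit negligible terms.

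\smallskip\noindent{\bf The dense part.} Apply \eqref{orth} to $G_\W$ on each $\Delta\times\{s\}$ which meets $X_1$. A tube $T$ contributes only if $T^{**}$ meets this cube, and then $\varrho_T(s)\ge\mu^{m/2}$. By \eqref{bern}, the total contribution of $T$ at such a time is $\lesssim K^{C\delta}K^{m/2}\|G_T\|_\infty^2\lesssim K^{C\delta-1}e^2$. By Chebyshev's inequality, the set of these times has measure at most
\[K\mu^{\alpha-\frac{m\alpha}{2\beta}}=K\mu .\]
This proves \eqref{class} on $X_1$.

\smallskip\noindent{\bf The sparse part.} Since $\alpha\le\beta$, for $T\in\W$ we have
\begin{align*}
|X_2\cap T^{**}|&\lesssim K^{C\delta}K^{m/2}\int\min\{\varrho_T(s),\mu^{m/2}\}\,ds\\
&\lesssim K^{C\delta}|T|\,\mu^{\alpha+\frac m2(1-\frac\alpha\beta)}=K^{C\delta}|T|\,\mu^{\frac{m+2}2}.
\end{align*}
For dyadic $M\ge1$, let $Y_M$ be the union of the $K^{1/2}$-cubes of a fixed grid which meet $\approx M$ of the $T^*$, $T\in\W$. Summing the last estimate over $\W$ gives
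\[M|X_2\cap Y_M|\lesssim K^{C\delta}\mu^{\frac{m+2}2}|T|\,\#\W .\]
We have $1-\frac2{\bar p}=\frac2{m+2}$. Thus H\"older's inequality, Theorem \ref{RD} and \eqref{bern} yield
\[
\int_{X_2\cap Y_M}|G_\W|^2\lesssim K^{C\delta}\Big(\frac{M|X_2\cap Y_M|}{|T|}\Big)^{\frac2{m+2}}e^2(\#\W)^{2/\bar p}\lesssim K^{C\delta}\mu\,e^2\,\#\W .
\]
There are $O(\log K)$ values of $M$, and \eqref{class} follows.
\end{proof}

\section{Lorentz Rescaling}\label{S rescale}

In this section we prove Lemma \ref{step}. Put
\[
L:=K^{1+\delta},\qquad D:=K^{\frac12+\delta}r^{\frac12},\qquad\beta:=\frac P2,
\]
and, when proving \eqref{stepb}, $\alpha:=\frac P{P-m}$. Then $\ell=Lr$ and $L\le D\le\ld^{1/2}$.

Let $\cP$ be the maximal operator, acting in $x$ for fixed $t$, over centered flat plates of thickness $CL$, radius $CD$ and arbitrary orientation. By the codimension one case of \cite[Theorem C]{DPP}, the maximal operator over plates of thickness $\epsilon$ and radius $1$ has norm $O(\log(2/\epsilon))$ on $L^2(\R^d)$. Hence
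\begin{equation}\label{plates}
\|w^\sharp\|_P\lesssim K^\delta\|w\|_P,\qquad\text{where }w^\sharp:=(\cP w^\beta)^{1/\beta}.
\end{equation}
We shall show that for every weight $0\le w\le1$,
\begin{align}
\int S_rw&\lesssim K^{C\delta}K^{m/P}\int S_{Kr}\,w^\sharp+\ra(\ld),\label{wa}\\
\int S_rw&\lesssim K^{C\delta}\int S_{Kr}\,\big(\cN_\ell(w^\sharp)^\alpha\big)^{1/\alpha}+\ra(\ld).\label{wb}
\end{align}
Lemma \ref{step} follows on taking $w=(S_r/\|S_r\|_\infty)^{q-1}$ and using H\"older's inequality and \eqref{plates}, because $P/\alpha=P-m$ and $\|S_r\|_\infty\lesssim\ld^C$.

Both inequalities are sums over $\tau$. So we fix one cube $\tau$ of side $r^{-1/2}$. Denote its subcubes of side $(Kr)^{-1/2}$ by $\tau_j$, and write $\om_{\tau_j}=\om_\tau+r^{-1/2}v_j$.

\subsection{Change of variables}
We use the coordinates
\[
(u,y,s)=\Xi(z):=\big(\psi^\ld(z,\om_\tau),\ r^{-1/2}\nabla_\om\psi^\ld(z,\om_\tau),\ t/r\big).
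\]
For fixed $t$ we have $dx\approx r^{m/2}du\,dy$. By Taylor's formula, for $|v|\lesssim1$,
\begin{equation}\label{taylor}
\psi^\ld(z,\om_\tau+r^{-1/2}v)=u+v\cdot y+J,\qquad J=\frac\ld rE\Big(\frac u\ld,\frac{r^{1/2}y}\ld,\frac{rs}\ld,v\Big).
\end{equation}
Here $E$ is the function $\frac12\langle\nabla_\om^2\psi(\cdot,\om_\tau)v,v\rangle$, written in the coordinates \eqref{coords}, plus a term which is $O(r^{-1/2})$ with all its derivatives. Since $K^2\le r\le\ld/K^4$, it follows that
\begin{equation}\label{Jglobal}
|\nabla_{u,y}J|\lesssim K^{-1},\qquad|\partial_sJ|\lesssim1,\qquad|\nabla^n_{u,y,s}J|\lesssim_nK^{-4(n-1)}\quad(n\ge2).
\end{equation}

Let $\Box$ be a cube of side $L$ in the new coordinates, with center $(u_\Box,y_\Box,s_\Box)$. Let $Q$ be the value of $Q(z/\ld,\om_\tau)$ from \eqref{defQ} at this center. On any fixed dilate of $\Box$ the point $z/\ld$ varies by $O(Lr/\ld)=O(K^{-1})$. Therefore, on such a dilate,
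\begin{equation}\label{Jlocal}
\nabla_{u,y,s}J=\big(0,0,\tfrac12\langle Qv,v\rangle\big)+O(K^{-1}).
\end{equation}
Both \eqref{Jglobal} and \eqref{Jlocal} may be differentiated in $v$.

\subsection{Reduction to the paraboloid}
Choose boundedly overlapping cubes $\Box$ and bump functions $\zeta_\Box$ supported in them with $\sum\zeta_\Box^2=1$. Only $O(\ld^C)$ of the cubes are relevant. Consider the Fourier transform of $\zeta_\Box\cdot(F_{\tau_j}\circ\Xi^{-1})$. By \eqref{localized}, each derivative of the amplitude in $(u,y,s)$ gains a factor $L^{-1}$. By \eqref{taylor} and \eqref{Jlocal}, the gradient of the phase $\rho\psi^\ld$ lies in
\begin{equation}\label{cyl}
\big\{\rho_0\big(1,v,\tfrac12\langle Qv,v\rangle\big)+O(K^{-1}):\ |v-v_j|\lesssim K^{-1/2}\big\}.
\end{equation}
At a frequency whose distance from this set is $\varkappa\ge K^{-1}$, each integration by parts gains $(L\varkappa)^{-1}\le K^{-\delta}$, in view of \eqref{Jglobal}. So, up to an error negligible in $L^2$, the function $\zeta_\Box\cdot(F_{\tau_j}\circ\Xi^{-1})$ equals a function $G_j$ with Fourier support in a set of the form \eqref{cyl}.

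The sum $G=\sum_jG_j$ has $u$-frequencies in an interval of length $O(K^{-1})$. Hence $\sup_u|G|^2\lesssim K^{-1}\int|G|^2du$, and
\[
\int_\Box|G|^2\,w\circ\Xi^{-1}\lesssim K^\delta\int|G(u,y,s)|^2\,\bar w(y,s)\,du\,dy\,ds,
\]
where
\[
\bar w(y,s):=L^{-1}\int(\mathbf 1_\Box\cdot w\circ\Xi^{-1})(u,y,s)\,du .
\]
For each $u$ we apply Lemma \ref{flat} to the functions $G_j(u,\cdot)$, with matrix $Q/\rho_0$ and centers $\rho_0v_j$. The tubes then have directions $(-Qv_j,1)$. Our choice of $\alpha$ and $\beta$ is admissible, and $\frac m{2\beta}=\frac mP$. After summing over $\Box$ and changing variables back, we see that \eqref{wa} and \eqref{wb} follow from the pointwise bounds
\begin{equation}\label{pointwise}
B\bar w(y,s)\lesssim K^{C\delta}w^\sharp(z),\qquad A_j\bar w(y,s)\lesssim K^{C\delta}\big(\cN_\ell(w^\sharp)^\alpha(z)\big)^{1/\alpha},
\end{equation}
for $z\in\operatorname{supp}F_{\tau_j}$ with $\Xi(z)=(u,y,s)\in\Box$.

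\subsection{Comparison of the averages}
Let $z'=(x',t')$ and $\Xi(z')=(u',y',s')$. We claim that
\begin{equation}\label{Bplate}
B\bar w(y'',s')\lesssim K^{C\delta}w^\sharp(z')\quad\text{if }|u'-u_\Box|\lesssim L\text{ and }|y''-y'|\lesssim K^{\frac12+\delta}.
\end{equation}
By H\"older's inequality in $u$, the $\beta$-th power of the left side is at most a constant times $(Kr)^{-m/2}L^{-1}\int w(x,t')^\beta dx$. The integral is over those $x$ at which $\psi^\ld(\cdot,t',\om_\tau)$ and $\nabla_\om\psi^\ld(\cdot,t',\om_\tau)$ differ from their values at $x'$ by $O(L)$ and $O(D)$, respectively. Such $x$ satisfy $|x-x'|\lesssim D$. On this ball $\psi^\ld(\cdot,t',\om_\tau)$ is affine up to an error $O(D^2/\ld)=O(1)$. So the domain of integration lies in a plate of thickness $CL$ and radius $CD$ centered at $x'$. The plate has measure $\approx K^{m\delta}(Kr)^{m/2}L$. This proves \eqref{Bplate}, and with it the first bound in \eqref{pointwise}.

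For the second bound, let $z'$ lie within distance $1$ of the plank of length $\ell$ with center $z$ and direction $\om_{\tau_j}$. Write $[\,\cdot\,]$ for increments from $z$ to $z'$. By \eqref{plank} and \eqref{taylor} with $v=v_j$,
\[
|[s]|\lesssim L,\qquad[u+v_j\cdot y+J]=O(1),\qquad[y+\nabla_vJ]=O(L^{1/2}).
\]
Together with \eqref{Jglobal}, these give $|[u]|+|[y]|\lesssim L$. We may therefore use \eqref{Jlocal}, which gives $[\nabla_vJ]=[s]Qv_j+O(K^\delta)$. Thus
\[
|u'-u_\Box|\lesssim L,\qquad|y'-(y-[s]Qv_j)|\lesssim K^{\frac12+\delta}.
\]
By \eqref{Bplate}, $B\bar w(y-[s]Qv_j,s+[s])\lesssim K^{C\delta}w^\sharp(z')$. Now choose $\Gamma\in\cC(z)$ with graph in the plank. Raise the last inequality to the power $\alpha$, and average over $|t'-t|\le\ell$ and $|x'-\Gamma(t')|\le1$. This proves \eqref{pointwise} and completes the proof of Lemma \ref{step}.\qed

\section{A Nikodym Estimate for Polynomial Curves}\label{S poly}

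\begin{proof}[Proof of Lemma \ref{shadow}]
The hypothesis on $\ell$ says that
\begin{equation}\label{ell}
\ell^{k+1}\ld^{-k}\le\ell^{1/2},\qquad\text{equivalently}\qquad\ell^{2k+1}\ld^{-2k}\le1 .
\end{equation}
Let $\Gamma^0$ be the ray through $z$ with direction $\om$. Its $j$-th derivative is $O(\ld^{1-j})$. For $i<d$, let $\Gamma_i$ be the Taylor polynomial of $\Gamma_i^0$ of degree $k$ at $t$. By \eqref{ell}, $|\Gamma_i-\Gamma_i^0|\lesssim\ell^{1/2}$ for $|t'-t|\le\ell$.

Since $|\partial_{x_d}\psi|\approx1$, the equation
\[
\psi^\ld\big(\Gamma_1(t'),\dots,\Gamma_{d-1}(t'),\tilde\Gamma_d(t'),t',\om\big)=\psi^\ld(z,\om)
\]
defines a function $\tilde\Gamma_d$ with $\tilde\Gamma_d(t)=x_d$. Its $j$-th derivative is $O(\ld^{1-j})$, and $|\tilde\Gamma_d-\Gamma^0_d|\lesssim\ell^{1/2}$. Let $\Gamma_d$ be its Taylor polynomial of degree $2k$ at $t$. By \eqref{ell}, $|\Gamma_d-\tilde\Gamma_d|\lesssim1$, which gives the first condition in \eqref{plank}. The second follows from $|\Gamma-\Gamma^0|\lesssim\ell^{1/2}$. Finally, $\ld^{1-j}\le\ell^{1-j}$, so $\Gamma\in\cC_\ell^{k,\dots,k,2k}(z)$.
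\end{proof}

We now state the Euclidean input. It follows from the local smoothing theorem of \cite{OAI} by the known implications among the local smoothing, Bochner--Riesz, restriction, Kakeya and Nikodym conjectures; see \cite{Sogge,Tao}.

\begin{theorem}[\cite{OAI}]\label{nikodym}
Let $n\ge1$ and $0<\epsilon\le1$. Let $\mathcal M_\epsilon$ be the maximal operator on $\R^{n+1}$ over centered straight tubes of length $1$ and radius $\epsilon$. For every $\eps>0$, its norm on $L^{n+1}(\R^{n+1})$ is $O_{n,\eps}(\epsilon^{-\eps})$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{poly}]
After a dilation, the curves are defined on time intervals of length $2$, their derivatives are bounded, and the tubes have radius $\epsilon=\ell^{-1}$. We drop the restriction on $z$ in \eqref{defN}. The operator is then local and commutes with translations. So it suffices to estimate $\cN w$ on the unit ball, for $w\ge0$ supported in a fixed larger ball.

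Let $V\cong\R^n$ be the space of polynomial maps $Y:\R\to\R^d$ with $\deg Y_i<k_i$. On $V\times\R$ define
\[
\tilde w(Y,t):=w(Y(t),t)\,\mathbf 1_{|Y|\le C_1},
\]
where $C_1$ is a large constant. For fixed $t$, the value $Y(t)$ and the non-constant coefficients of $Y$ are linear coordinates on $V$ with Jacobian $1$. Hence $\|\tilde w\|_{n+1}\lesssim\|w\|_{n+1}$.

Let $|t|\le1$ and $|Y|\lesssim1$, and let $\Gamma$ be an admissible curve through $(Y(t),t)$. The polynomial
\[
U(\cdot):=\frac{\Gamma(\cdot)-Y(\cdot)}{\cdot-t}
\]
belongs to $V$, and $|U|\lesssim1$. Consider the straight line $t'\mapsto Y_{t'}:=Y+(t'-t)U$ in $V$. It passes through $Y$ at time $t$, and
\[Y_{t'}(t')=\Gamma(t')\qquad\text{for all }t'.\]
Therefore the average of $w(\cdot,t')$ over the $\epsilon$-ball about $\Gamma(t')$ is at most a constant times the average of $\tilde w(\cdot,t')$ over the $C\epsilon$-ball about $Y_{t'}$. Integrating in $t'$, we get
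\[
\cN w(Y(t),t)\lesssim\mathcal M\tilde w(Y,t),
\]
where $\mathcal M$ is the maximal operator over straight tubes of length $C$ and radius $C\epsilon$. Raise this to the power $n+1$, integrate in $(Y,t)$, and apply Theorem \ref{nikodym}.
\end{proof}

\section{Kakeya Compression}\label{S example}

In this section we prove Theorem \ref{lower}. We write $c=c_d$ and work at unit scale, that is, with the functions $z\mapsto\F^\ld f(\ld z)$.

\subsection{The metric}
Write $x=(x^1,x^2,x^3,x_d)\in\R^c\times\R^c\times\R^{m-2c}\times\R$, and split $\xi$ and $\om$ in the same way. Near the origin we use a cometric of the type introduced in \cite{MS},
\begin{equation}\label{metric}
|\xi|_g^2=|\xi|^2+2h'(x_d)\,\xi^1\cdot\xi^2 .
\end{equation}
We take $h$ smooth and strictly increasing, with the following property. For every even $k\ge4$, there are points $x_*$ arbitrarily close to $0$ such that
\begin{equation}\label{order}
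|h(x_d)-h(x_*)|\approx|x_d-x_*|^{k+1}\qquad(|x_d|\le1),
\end{equation}
with constants depending on $x_*$.

To construct $h$, let $(k_j)$ list every even integer $\ge4$ infinitely often. Choose bump functions $\zeta_j\ge0$ with disjoint supports, equal to $1$ on short closed intervals $I_j$ centered at $2^{-j}$. Choose a smooth $h_0\ge0$ whose zero set is $\{0\}\cup\bigcup I_j$. Put
\[h'(x_d):=h_0(x_d)+\sum_j\epsilon_j\zeta_j(x_d)(x_d-2^{-j})^{k_j},\]
where $\epsilon_j>0$ decreases fast enough for the sum to be smooth. We multiply $h$ by a small constant and cut off the perturbation in \eqref{metric} away from the origin. This gives a metric on $\mathbb T^d$ as close to the flat one as we wish.

The rays of the phase \eqref{eikonal} with direction $\om$ are the unit speed geodesics with covector $(\om,1)$ at $t=0$. Suppose $\om=(\om^1,0,0)$. Then Hamilton's equations show that the covector is constant and that
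\[
\dot x=(1+|\om|^2)^{-1/2}\big(\om^1,\ h'(x_d)\om^1,\ 0,\ 1\big).
\]

Fix $k$. Fix $x_*$ satisfying \eqref{order}, and a ball $\Omega\subset\R^{2c+1}$ about the origin. For $\nu=(\om^1_\nu,x^1_\nu,t_\nu)\in\Omega$ put
\[
\om_\nu:=(\om^1_\nu,0,0),\qquad z_\nu:=(x^1_\nu,0,0,x_*,t_\nu).
\]
We take $x_*$ and $\Omega$ so small that $|a(z_\nu,(\om_\nu,1))|\gtrsim1$. On the ray $\Gamma_\nu$ through $z_\nu$ with direction $\om_\nu$,
\begin{equation}\label{ray}
x^2=(h(x_d)-h(x_*))\,\om^1_\nu,\qquad x^3=0,\qquad|z-z_\nu|\approx|x_d-x_*| .
\end{equation}
Set $\Phi_\nu(z,\om):=\psi(z,\om)-\psi(z_\nu,\om)$. All $\om$-derivatives of $\Phi_\nu$ are $O(|z-z_\nu|)$. Since \eqref{coords} is a coordinate system,
\begin{equation}\label{dist}
\operatorname{dist}(z,\Gamma_\nu)\approx|\Phi_\nu(z,\om_\nu)|+|\nabla_\om\Phi_\nu(z,\om_\nu)| .
\end{equation}

\subsection{The wave packets}
Let $r:=\ld^{\gamma_k}<R=\ld^\gamma$. Define two widths and two lengths by
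\[
w:=\frac{r^{1/2}}\ld,\qquad W:=\frac{R^{1/2}}\ld,\qquad T:=w^{\frac1{k+1}},\qquad T_1:=W^{\frac1{k+1}} .
\]
The definition of $\gamma_k$ gives $T=r/\ld$. Since $T_1/T\le W/w$, we have
\begin{equation}\label{T1}
T_1\le R/\ld,\qquad T_1r^{-1/2}\le W .
\end{equation}

Let $\zeta\ge0$ be a nonzero bump function supported in a sufficiently small ball about $0\in\R^{m+1}$. Define $f_\nu$ by
\[
\hat f_\nu(\eta):=r^{m/2}\rho^{-m}\zeta\big(r^{1/2}(\om-\om_\nu),\rho-1\big)e^{-i\ld\phi(z_\nu,\eta)} .
\]
Then
\[
F_\nu(z):=\F^\ld f_\nu(\ld z)=r^{m/2}\iint e^{i\ld\rho\Phi_\nu(z,\om)}a(z,\eta)\,\zeta\big(r^{1/2}(\om-\om_\nu),\rho-1\big)\,d\om\,d\rho .
\]
Let $F_{\nu,\theta}$ be the same integral with the extra factor $\chi_\theta(\om)$, and put
\[
\mathcal U:=\int_\Omega|F_\nu|^2\,d\nu,\qquad\mathcal V:=\int_\Omega\sum_\theta|F_{\nu,\theta}|^2\,d\nu .
\]
Suppose that \eqref{sq} holds with exponent $\sigma$. Apply it to finite linear combinations of the $f_\nu$ with random signs. By the Khintchine--Kahane inequalities and a passage to the limit in Riemann sums,
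\begin{equation}\label{UV}
\int\mathcal U^q\lesssim\ld^{\sigma p}\int\mathcal V^q+\ra(\ld).
\end{equation}

\subsection{The left side}
Consider the set where
\[
|t-t_\nu|\le T,\qquad|\Phi_\nu(z,\om_\nu)|\le\ld^{-1},\qquad|\nabla_\om\Phi_\nu(z,\om_\nu)|\le w .
\]
It has measure $\approx Tw^m/\ld$, and on it $|z-z_\nu|\lesssim T$. Since $\ld wr^{-1/2}=\ld Tr^{-1}=1$, the phase $\ld\rho\Phi_\nu$ varies only by a small constant over the domain of integration. Hence $|F_\nu|\gtrsim1$ on this set. By \eqref{order}--\eqref{dist} and $T^{k+1}=w$, all these sets lie in
\[
Z:=\{z:\ |z|\le1,\ |x_d-x_*|\lesssim T,\ |x^2|+|x^3|\lesssim w\},\qquad|Z|\approx Tw^{m-c}.
\]
Thus $\int_Z\mathcal U\gtrsim Tw^m/\ld$, and H\"older's inequality gives
\begin{equation}\label{left}
\int\mathcal U^q\gtrsim T\,\frac{w^m}\ld\Big(\frac{w^c}\ld\Big)^{q-1}.
\end{equation}

\subsection{The right side}
We estimate $\mathcal V$ on each hyperplane $x_d=\text{const}$. The mixed Hessian of $\phi$ in $(x^1,x^2,x^3,t)$ and $\eta$ is non-degenerate near $(0,\mathbf e_d)$. So H\"ormander's $L^2$ estimate for oscillatory integrals gives
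\begin{equation}\label{mass}
\int\mathcal V\,dx^1dx^2dx^3dt\lesssim\ld^{-d}\sup_\nu\sum_\theta\|\chi_\theta\hat f_\nu\|_2^2\lesssim\ld^{-d}r^{m/2}=\frac{w^m}\ld .
\end{equation}

\begin{lemma}\label{sup}
Let $\Lambda:=1+|x_d-x_*|/T_1$. For every small $\delta>0$,
\[
\mathcal V(z)\lesssim\ld^{C\delta}\,\frac{w^c}\ld\Big(\frac wW\Big)^{m-c}\Lambda^{-c(k-2)} .
\]
\end{lemma}

\begin{proof}
Fix $z$. Only those $\theta$ with $|\om_\theta-\om_\nu|\lesssim r^{-1/2}$ contribute, and trivially
\begin{equation}\label{trivial}
|F_{\nu,\theta}(z)|\lesssim(r/R)^{m/2}=(w/W)^m .
\end{equation}
Substitute $\om=\om_\theta+R^{-1/2}v$. The amplitude then has bounded derivatives in $(v,\rho)$. With $H:=1+\ld|z-z_\nu|/R$, we have
\[
\ld\Phi_\nu(z,\om)=\ld\Phi_\nu(z,\om_\theta)+W^{-1}\nabla_\om\Phi_\nu(z,\om_\theta)\cdot v+O(H),
\]
and all derivatives of the remainder are $O(H)$. We integrate by parts in $v$ when the linear term is large, and otherwise in $\rho$. This shows that $F_{\nu,\theta}(z)$ is negligible unless
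\begin{equation}\label{cond}
|\nabla_\om\Phi_\nu(z,\om_\theta)|\le\ld^\delta WH,\qquad|\Phi_\nu(z,\om_\theta)|\le\ld^{2\delta-1}H .
\end{equation}

Assume \eqref{cond}. Replacing $\om_\theta$ by $\om_\nu$ and using \eqref{dist}, we get
\[
\operatorname{dist}(z,\Gamma_\nu)\lesssim\ld^{2\delta}\big(W+r^{-1/2}|z-z_\nu|\big).
\]
By the last relation in \eqref{ray}, it follows that $|z-z_\nu|\lesssim|x_d-x_*|+\ld^{2\delta}W\lesssim T_1\Lambda$. Then \eqref{T1} gives
\begin{equation}\label{Hdist}
H\lesssim\Lambda,\qquad\operatorname{dist}(z,\Gamma_\nu)\lesssim\ld^{2\delta}W\Lambda .
\end{equation}

We now bound the measure of the set of pairs $(\nu,\theta)$ satisfying \eqref{cond}. First, by \eqref{ray} and \eqref{Hdist},
\[|x^2-(h(x_d)-h(x_*))\om^1_\nu|\lesssim\ld^{2\delta}W\Lambda .\]
If $\Lambda\ge2$, then $|h(x_d)-h(x_*)|\approx W\Lambda^{k+1}$. So in all cases $\om^1_\nu$ lies in a set of measure $\lesssim\ld^{C\delta}\Lambda^{-ck}$. Second, for each $\om^1_\nu$ there are $O((W/w)^m)$ choices of $\theta$. Third, for each $\theta$ the map
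\[(x^1_\nu,t_\nu)\mapsto(\nabla_{\om^1}\psi,\psi)(z_\nu,\om_\theta)\]
is bi-Lipschitz, because by \eqref{eikonal} its differential is close to $\operatorname{diag}(I,-1)$. Hence \eqref{cond} and \eqref{Hdist} confine $(x_\nu^1,t_\nu)$ to a set of measure $\lesssim\ld^{C\delta}\Lambda^{c+1}W^c/\ld$.

Multiplying these three bounds by the square of \eqref{trivial}, we find
\[
\mathcal V(z)\lesssim\ld^{C\delta}\Big(\frac wW\Big)^m\frac{W^c}\ld\Lambda^{c+1-ck}.
\]
Since $c+1\le2c$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The hypothesis on $p$ says that $c(k-2)(q-1)\ge1$. Hence
\[\int_{-1}^1\Lambda^{-c(k-2)(q-1)}dx_d\lesssim T_1\log\ld .\]
By \eqref{mass} and Lemma \ref{sup},
\[
\int\mathcal V^q\lesssim\ld^{C\delta}\,T_1\,\frac{w^m}\ld\Big(\frac{w^c}\ld\Big)^{q-1}\Big(\frac wW\Big)^{(m-c)(q-1)}.
\]
Comparing this with \eqref{UV} and \eqref{left}, we obtain
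\[
\ld^{\sigma p+C\delta}\gtrsim\Big(\frac Ww\Big)^{(m-c)(q-1)-\frac1{k+1}} .
\]
Now $W/w=\ld^{(\gamma-\gamma_k)/2}$, $m-c\ge c$ and $q-1=\frac{p-2}2$. Letting $\ld\to\infty$ and then $\delta\to0$ gives the stated bound. It is positive because $c(q-1)\ge\frac1{k-2}$.
\end{proof}

\begin{remark}\label{analytic}
For one value of $k$ we may take $h(x_d)=x_d^{k+1}$ and $x_*=0$. Thus, for each $p>2$, the estimate fails for a metric that is real analytic near the origin. Also, all our proofs allow the amplitude to depend on $\ld$ within a bounded subset of $C_c^\infty$, provided $|a(0,\mathbf e_d)|\gtrsim1$ in this section. They therefore cover the full symbol of the parametrix for the wave equation.
\end{remark}

\section{Appendix}

\subsection{Theorems \ref{upper} and \ref{lower} imply Theorem \ref{finest}}
Let $2<p\le\frac{2d}{d-1}$, so that $P=(1-2/p)^{-1}\ge d$. Define $k\ge0$ by $k+1=\lfloor\frac{P+1}{d+1}\rfloor$. Then $p\le p_k$ and $2k+1\ge\frac P{2(d+1)}$. Theorem \ref{upper} gives
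\[
\sigma_\F(p,1)\le\frac{d-1}{2P(2k+1)}\le\frac{d^2}{P^2}.
\]

For the lower bound, put $\xi:=c_d(p-2)/2=c_dp/(2P)\le\frac12$. Choose an even $k$ with $2/\xi\le k<2/\xi+2$. Then $k\ge4$ and $\xi(k-2)\ge1$, so Theorem \ref{lower} applies. Moreover $\xi-\frac1{k+1}\ge\frac\xi2$ and $1-\gamma_k\ge\frac{2\xi}{13}$. Since $c_d\ge d/4$,
\[
\sigma_\F(p,1)\ge\frac{\xi^2}{26p}=\frac{c_d^2\,p}{104P^2}\ge\frac{d^2}{832P^2}.
\]
For $p>\frac{2d}{d-1}$, Theorem \ref{lower} with a large $k$ gives $\sigma_\F(p,1)>0$.\qed

\subsection{Proof of Corollary \ref{range}}
The least $k$ with $\gamma_k\ge1-\kappa$ satisfies $k+1\le\frac{1+3\kappa}{2\kappa}$. Since $p_k-2\ge\frac2{(d+1)(k+1)}$, Theorem \ref{upper} gives the first inequality. The greatest even $k$ with $\gamma_k<1-\kappa$ satisfies $k\ge4$ and $k-2\ge\frac{1-9\kappa}{2\kappa}$. Theorem \ref{lower} then gives the second.\qed

\subsection{Proof of Lemma \ref{radial}}
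The kernel of $\F^\ld_\theta$ at $(z,y)$ decays rapidly in $|y|$ for $|y|\ge C\ld$. So we may assume that $f$ is supported in $|y|\le C\ld$, and then $\|\hat f\|_\infty\lesssim\ld^C$.

We make the radial decomposition on the physical side, so that the square function does not increase. Take $\zeta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\zeta(\cdot-j)=1$. Let $\Pi_j:=\zeta(KD_{x_d}-j)$. This is convolution in $x_d$ with a kernel $\kappa_j(s)=O_N(K^{-1}(1+|s|/K)^{-N})$. For $|z|\le2\eps_0\ld$ we have $\Pi_j(e^{i\phi^\ld}a^\ld)=e^{i\phi^\ld}b_j$, where
\[
b_j(z,\eta)=\int\kappa_j(s)\,e^{i[\phi^\ld(z-s\mathbf e_d,\eta)-\phi^\ld(z,\eta)]}a^\ld(z-s\mathbf e_d,\eta)\,ds .
\]
Differentiating under the integral gives $|\nabla_z^nb_j|\lesssim_n(K/\ld)^n$.

Write the integrand as $\kappa_j(s)e^{-is\partial_{x_d}\phi^\ld(z,\eta)}H(s)$. Then $H(0)=a^\ld$, and $H^{(n)}(s)=O(\ld^{-n/2})$ for $|s|\le\ld^{1/2}$. Expanding $H$ at $0$ gives
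\[
b_j=\sum_{n<N}\frac{(iK)^n}{n!}H^{(n)}(0)\,\zeta^{(n)}\big(K\partial_{x_d}\phi^\ld-j\big)+O\big((K\ld^{-1/2})^N\big).
\]
Therefore $\sum_{|j|\le CK}b_j=a^\ld+\ra(\ld)$, and $b_j$ is negligible unless
\begin{equation}\label{rho}
|\rho\,\partial_{x_d}\psi(z/\ld,\om)-j/K|\le K^{-1}.
\end{equation}

Take a partition of unity $\{\varpi\}$ on $|z|\le\eps_0\ld$ adapted to balls of radius $\ld/K$, and divide the $\om$-space into cubes of side $K^{-1}$. An index $i$ consists of a function $\varpi$, one of these cubes, and an integer $|j|\le CK$. There are $O(K^C)$ indices. For each of them, consider the functions $\varpi\,\Pi_j\F^\ld_\theta f$ with $\om_\theta$ in the cube, and take the zero function for the other $\theta$.

On the ball and the cube, $\partial_{x_d}\psi$ has size $\approx1$ and varies by $O(K^{-1})$. So \eqref{rho} confines $\rho$ to one interval of length $O(K^{-1})$. Restricting $\chi_\theta\hat f$ to this interval changes our functions negligibly and produces a localized family $\{F^i_\theta\}$, with $b=\varpi b_j$. The bound for its square function follows from Minkowski's inequality, since $\|\kappa_j\|_1\lesssim1$.\qed

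\end{document}
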